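\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem*{rems*}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gD}{\mathsf{D}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Bonnet--Myers theorem for horizontal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By straightening whole families of paths into horizontal ones we will obtain
sharp bounds for the horizontal diameter of singular Riemannian foliations.
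Such a foliation $\fF$ is a partition of a Riemannian manifold $M$ into
connected immersed submanifolds, the leaves, with two properties. The smooth
vector fields tangent to all leaves, called vertical, span the tangent spaces
of the leaves, and a geodesic which is normal to one leaf is normal to every
leaf it meets, see [Molino, 1988]. Throughout, $M$ is connected of dimension
$n\ge 2$, the leaves of maximal dimension $m$ are called regular, and $k=n-m$
is the codimension of $\fF$. A piecewise smooth curve is horizontal if it is
everywhere normal to the leaves. Put
\[
d_H(p,q):=\inf\bigl\{\text{length of $c$}\mid
\text{$c$ is a horizontal curve from $p$ to $q$}\bigr\}\in[0,\infty]
\]
and $\diam_H(M):=\sup d_H$. The points at finite distance from $p$ form the
dual leaf of $p$.

Wilking [2007] proved that in positive sectional curvature a foliation with
$k\ge1$ has a single dual leaf, and he asked what else can be said about the
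metric $d_H$. In general $d_H$ does not induce the topology of $M$, and the
horizontal distribution can be integrable on the whole regular part. Even for
the unit sphere the size of $d_H$ was not known. The Rigidity Conjecture stated
in [Shi, 2019] predicts $\diam_H(\Sph^n)=\pi$ for every foliation, and it is
proved there for polar foliations and for infinitesimally polar actions. We
prove the conjecture, and we show that a lower curvature bound is enough for
the estimate.

\begin{mainthm}\label{thm: sphere}
Let $M$ be a complete manifold with $\sec\ge 1$ whose universal cover is a
rational homology sphere. Then
\[
\diam_H(M)\le\pi
\]
for every singular Riemannian foliation of $M$ with more than one leaf. In
particular, every such foliation of the unit sphere has horizontal diameter
$\pi$.
\end{mainthm}

Thus the Bonnet--Myers bound survives if one is only allowed to travel
horizontally. The leaves need not be closed or homogeneous, and no assumption
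is made on the singular strata. The proof is given in
section~\ref{sec: proofs}, except for codimension one, which is a borderline
case and is treated in section~\ref{sec: codim one}.

If the leaves are small, weaker assumptions suffice. We write $\Ric_j\ge j$ if
$\sum_{i=1}^j\sec(x,y_i)\ge j$ for all orthonormal vectors $x,y_1,\ldots,y_j$.

\begin{mainthm}\label{thm: ricci}
Let $\fF$ be a singular Riemannian foliation with closed leaves and
codimension $k\ge2$ of a complete manifold $M$ with $\Ric_{k-1}\ge k-1$. Then
$\diam_H(M)\le\pi$ in each of the following cases.
\begin{enumerate}
\item[a)] The universal cover satisfies $H_i(\tilde M;\Q)=0$ for $1\le i\le m$.
\item[b)] The leaves are the orbits of an isometric torus action.
\end{enumerate}
\end{mainthm}

For the foliation by points this is the theorem of Myers. Notice that b), and
a) for $m=1$, put no restriction on the topology of $M$.

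One can also drop every curvature assumption which involves the leaves. On the
regular part $\fF$ is locally given by Riemannian submersions. We refer to the
metric and the curvature of their base spaces as transverse.

\begin{mainthm}\label{thm: transverse}
Let $\fF$ be a singular Riemannian foliation with closed leaves of a compact
simply connected manifold $M$. Suppose that a) or b) of
Theorem~\ref{thm: ricci} holds. Then there is only one dual leaf, and
$\diam_H(M)<\infty$. If the transverse curvature satisfies $\Ric_j\ge j$ for
some $j<k$, then
\[
\diam_H(M)\le\Bigl(\Bigl\lfloor\frac{m}{k-j}\Bigr\rfloor+1\Bigr)\pi .
\]
\end{mainthm}

After scaling, all Hopf fibrations give equality for $j=1$. Without a
topological assumption the theorem fails, as one sees from Riemannian products.

Criteria for a single dual leaf without positive curvature were given by
Angulo-Ardoy, Guijarro and Walschap [2013], for submersions from
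nonnegatively curved manifolds, and by Shi [2014]. Diameter bounds of
Bonnet--Myers type are known in sub-Riemannian geometry for Sasakian manifolds
[Nitta, 2014], for $3$-Sasakian manifolds [Rizzi and Silveira, 2019], and, with
nonsharp constants, for totally geodesic foliations of Yang--Mills type, see
[Baudoin and Garofalo, 2017] and [Baudoin, 2014]. These results use bracket
generating distributions and curvature conditions adapted to them. Our proofs
use neither brackets nor sub-Riemannian geodesics.

\begin{maincor}\label{cor: projective}
Let $M$ be complete and simply connected with $\sec\ge1$, and suppose that
$H^*(M;\Q)$ is generated by one element of even degree $a<n$. Then every
singular Riemannian foliation of $M$ with more than one leaf satisfies
$\diam_H(M)\le2\pi$. One has $\diam_H(M)\le\pi$ if all leaf closures have
codimension larger than $a$, or if $M$ is a complex or quaternionic projective
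space with its standard metric.
\end{maincor}

The next corollary says that no stretching or shearing along the leaves can
push the diameter beyond $\pi$. For example, the standard connection of a Hopf
fibration has the largest sub-Riemannian diameter among all Ehresmann
connections over the given base.

\begin{maincor}\label{cor: stretch}
Let $(M,g_0,\fF)$ be as in Theorem~\ref{thm: sphere} or
Theorem~\ref{thm: ricci}, with closed leaves. Let $g$ be any metric for which
$\fF$ is a singular Riemannian foliation with the same transverse metric. Then
$\diam(M,g)\le\diam_H(M,g)\le\pi$.
\end{maincor}

All of these results rest on the following tool, which is proved in
section~\ref{sec: straightening} and does not involve curvature. A single path
in the regular part can be replaced by a horizontal one which is no longer, at
the price of moving its endpoint within a leaf. To hit a prescribed endpoint
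we want to do this continuously in families and then argue by degree. However,
families of paths cannot avoid the singular leaves, and there horizontal lifts
are neither unique nor continuous. Let $\Omega(p,L)$ denote the space of
continuous paths $[0,1]\to M$ from $p$ to $L$.

\begin{mainthm}\label{thm: straightening}
Let $\fF$ be a singular Riemannian foliation with closed leaves of a compact
manifold $(M,g)$. Let $p$ be a regular point, $L$ a regular leaf, and $K$ a
finite complex. Suppose $K\to\Omega(p,L)$, $z\mapsto\gamma_z$, is a continuous
family of paths of length $\le\lambda$. Then for each $\eps>0$ it is homotopic
in $\Omega(p,L)$ to a family $\tilde\gamma_z$ with
\[
d_H\bigl(p,\tilde\gamma_z(t)\bigr)\le\lambda+\eps
\qquad\text{for all $z\in K$, $t\in[0,1]$.}
\]
The same holds if the lengths of the $\gamma_z$ are measured in any metric
$g_0$ for which $\fF$ is Riemannian with the same transverse metric.
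\end{mainthm}

Curvature enters only through Wilking's transversal Jacobi equation. It shows
that long horizontal geodesics have large index (section~\ref{sec: index}), so
that Morse theory supplies short families. The topological assumptions are
used to find a family whose endpoints cover $L$ even after a homotopy.
Proposition~\ref{prop: essential} gives the general statement.

We have not been able to remove these assumptions in positive curvature, where
Wilking's qualitative theorem needs none. Our method says nothing about the
recent Riemannian submersions from a positively curved $\Sph^2\times\Sph^2$
onto one factor [Li and Petersen, 2026].

\begin{prob}
Does $\sec\ge1$ imply $\diam_H(M)\le\pi$ for every complete manifold and every
singular Riemannian foliation with more than one leaf?
\end{prob}

\section{Straightening Families of Paths.}\label{sec: straightening}

In this section we prove Theorem~\ref{thm: straightening}. Unless $g_0$ is
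mentioned, metric notions refer to $g$. We use the following standard facts
from [Molino, 1988, Chapter 6].

The leaves are equidistant, and the leaf space $M/\fF$ is a compact metric
space. The union $\Sigma$ of the singular leaves is closed, and it is a finite
union of submanifolds of codimension $\ge2$. For each leaf $L'$ and all small
$r>0$ the tube $U=B_r(L')$ is a union of leaves, and the foot point projection
$\rho\colon U\to L'$ restricts to a submersion on each of them. The fibers of
$\rho$ are called slices. The radial geodesics of a slice are horizontal.
Hence, by passing through the center,
\begin{equation}\label{eq: slice}
d_H(x,y)<2r\qquad\text{if $x$ and $y$ lie in the same slice of $U$.}
\end{equation}
By a tube we always mean a set $B_r(L')$ such that $B_{2r}(L')$ still has
these properties.

Let $\gD$ be the group of diffeomorphisms generated by flows of time dependent
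vertical vector fields, with the $C^\infty$ topology. Each element of $\gD$
maps every leaf to itself. On the regular part it preserves the transverse
metric, and thus the transverse length $\int|\dot\beta^h|$ of a curve $\beta$.
Here $h$ denotes the component normal to the leaves.

\begin{lem}\label{lem: local}
Let $\beta\colon[a,b]\to M$ be a smooth curve.
\begin{enumerate}
\item[a)] If $\beta$ lies in $M\setminus\Sigma$, then there is a path
$\Phi_t\in\gD$ with $\Phi_a=\mathrm{id}$ such that $t\mapsto\Phi_t(\beta(t))$
is a smooth horizontal curve. Its length is the transverse length of $\beta$.
\item[b)] If $\beta$ lies in a given tube $U$, then there is a path
$\Phi_t\in\gD$ with $\Phi_a=\mathrm{id}$ such that $\Phi_t(\beta(t))$ stays in
one slice of $U$.
\end{enumerate}
In both cases $\Phi_t$ can be chosen to depend continuously on $(\beta,a,t)$.
\end{lem}

\begin{proof}
{\em a).} On a finite cover of a tube around a regular leaf the foliation is
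given by a proper Riemannian submersion. Lifting the projection of $\beta$
horizontally through a chain of such tubes, we obtain a unique smooth map
$H(s,t)$, $a\le s\le t\le b$, with the following properties:
$H(t,t)=\beta(t)$, the curves $t\mapsto H(s,t)$ are horizontal, and the curves
$s\mapsto H(s,t)$ lie in leaves. It satisfies
$|\partial_tH|=|\dot\beta^h(t)|$. This is the usual rectangle construction,
cf.\ [Blumenthal and Hebda, 1984].

Using a partition of unity on $M\setminus\Sigma$, fix a smooth rule, linear on
each vertical space, which extends a vertical vector $u$ at a regular point to
a vertical vector field $X(u)$ on $M$. For fixed $t$ let $\Phi_t$ be the flow
of the time dependent field $X(\partial_sH(s,t))$ from time $s=t$ back to time
$s=a$. The curve $s\mapsto H(s,t)$ is an integral curve, so
$\Phi_t(\beta(t))=H(a,t)$.

{\em b).} In the same way fix a rule which extends $u\in TL'$ to a vector
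field $Z(u)$ on $L'$. The leaves near $L'$ submerge onto $L'$. We can
therefore lift $Z(u)$, smoothly in $u$, to a vertical vector field
$\tilde Z(u)$ on $M$ which on $U$ is $\rho$-related to $Z(u)$. Let $\Psi_t$ be
the flow of $\tilde Z\bigl((\rho\circ\beta)'(t)\bigr)$ starting at time $a$.
It preserves $U$, and it covers a flow on $L'$ which carries $\rho(\beta(a))$
to $\rho(\beta(t))$. Put $\Phi_t=\Psi_t^{-1}$.

All choices were made independently of $\beta$. Thus the last assertion is the
continuous dependence of solutions of ordinary differential equations on
parameters.
\end{proof}

Operation a) does not increase length, but it is unavailable near $\Sigma$.
Operation b) is available everywhere, but each use of it costs up to twice the
radius of the tube. We will arrange that the number of uses of b) along any
one path is bounded independently of that radius.

\begin{proof}[Proof of Theorem~\ref{thm: straightening}]
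It suffices to treat the version with $g_0$. Put $d=\dim K$ and choose $r>0$
with $4d(n+1)r<\eps/2$.

The space $M/\fF$ is a Lipschitz image of $M$, so its covering dimension is at
most $n$. Hence there are tubes $U_1,\ldots,U_N$ of radius $\le r$, not
necessarily distinct, and a continuous partition of unity
$\chi_1,\ldots,\chi_N$ on $M$ with the following properties. Each $\chi_i$ is
constant on leaves, $\supp\chi_i\subset U_i$, and at each point at most $n+1$
of the $\chi_i$ are nonzero. Choose $\delta>0$, smaller than the convexity
radius of $g_0$, such that the $g_0$-neighborhood of radius $\delta$ of
$\supp\chi_i$ lies in $U_i$ for all $i$.

Fix a partition $0=t_0<\cdots<t_J=1$ with $J>2d+1$. Let
$\cB\subset\Omega(p,L)$ consist of the broken $g_0$-geodesics whose segments
$\gamma|_{[t_{j-1},t_j]}$ are geodesics shorter than $\delta$. The vertices
identify $\cB$ with an open subset of $M^{J-1}\times L$. If the partition is
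fine enough, our family is homotopic to the family of its inscribed polygons,
which lies in $\cB$ and has lengths $\le\lambda$.

\begin{step}
After a further homotopy, the paths $\gamma_z\in\cB$ have $g_0$-length at most
$\lambda+\eps/2$, and there is an $\eta>0$ such that each $\gamma_z$ has at
most $2d$ segments at distance less than $2\eta$ from $\Sigma$.
\end{step}

Among any $2d+1$ segments there are $d+1$ which are pairwise nonadjacent. Fix
$d+1$ pairwise nonadjacent intervals of the partition, and consider the map
\[
(\gamma,s_0,\ldots,s_d)\longmapsto
\bigl(\gamma(s_0),\ldots,\gamma(s_d)\bigr)\in M^{d+1},
\]
where $\gamma\in\cB$ and $s_i$ runs through the $i$-th chosen interval. A
point of a short geodesic segment can be moved in every direction by moving
one endpoint, unless it is the other endpoint. The chosen segments have no
vertex variables in common, and neither $p$ nor $L$ meets $\Sigma$. Thus the
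map is a submersion, already with respect to $\gamma$, at each point of the
preimage of $\Sigma^{d+1}$. This preimage is therefore a finite union of
manifolds of dimension at most
\[
\dim\cB+(d+1)-2(d+1)=\dim\cB-d-1 .
\]
By general position, an arbitrarily small perturbation of $K\to\cB$ misses the
projection of the preimage to $\cB$, simultaneously for all choices of
intervals. Then each $\gamma_z$ has at most $2d$ segments which meet $\Sigma$.
The $(2d+1)$-st smallest of the distances from the segments of $\gamma_z$ to
$\Sigma$ is now a positive continuous function of $z\in K$. This gives $\eta$.

\begin{step}
Construction of $\tilde\gamma_z$.
\end{step}

Let $\theta_j(z)\in[0,1]$ be a continuous function of the distance from the
$j$-th segment of $\gamma_z$ to $\Sigma$, equal to $1$ for distance $\le\eta$
and to $0$ for distance $\ge2\eta$. If $\Sigma$ is empty, put $\theta_j=0$. As
in the patching of lifting functions in [Hurewicz, 1955], we cut
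$[t_{j-1},t_j]$ into consecutive, possibly degenerate, closed intervals
$I_{j0}(z),I_{j1}(z),\ldots,I_{jN}(z)$ of relative lengths
\[
1-\theta_j(z),\quad\theta_j(z)\,\chi_1(\gamma_z(t_{j-1})),\quad\ldots,\quad
\theta_j(z)\,\chi_N(\gamma_z(t_{j-1})).
\]
Put $U_0=M\setminus\Sigma$. Let $K_{ji}\subset K$ be the closure of the set of
those $z$ for which $I_{ji}(z)$ is nondegenerate. By construction, the $j$-th
segment of $\gamma_z$ lies in $U_i$ for all $z\in K_{ji}$.

We treat the intervals $I_{ji}$ one after the other, from left to right.
Suppose $\gamma$ is the current path over $z\in K_{ji}$, and write
$I_{ji}(z)=[a,b]$. Apply Lemma~\ref{lem: local} to $\gamma|_{[a,b]}$, using a)
if $i=0$ and b) with the tube $U_i$ otherwise. For $u\in[a,b]$ put
\[
\gamma^u(t):=
\begin{cases}
\gamma(t),&t\le a,\\
\Phi_t(\gamma(t)),&a\le t\le u,\\
\Phi_u(\gamma(t)),&u\le t .
\end{cases}
\]
This is a homotopy in $\Omega(p,L)$ from $\gamma$ to $\gamma^b$, and
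$\gamma^b$ becomes the current path. If $a=b$, nothing happens. So the
homotopy extends continuously to all of $K$ by leaving the paths over
$K\setminus K_{ji}$ unchanged.

The operation does not change the leaf on which $\gamma(t)$ lies. Moreover,
the untreated part of the path is always the image of the corresponding part
of $\gamma_z$ under a single element of $\gD$, which depends continuously on
$z$. Since each $U_i$ is a union of leaves, Lemma~\ref{lem: local} applies
again at the next interval. Let $\tilde\gamma_z$ be the final path.

\begin{step}
The distance estimate.
\end{step}

On each $I_{j0}(z)$ the path $\tilde\gamma_z$ is smooth and horizontal. Its
length there equals the transverse length of $\gamma_z|_{I_{j0}(z)}$, which is
at most the $g_0$-length. These pieces contribute at most $\lambda+\eps/2$ in
total.

On each $I_{ji}(z)$ with $i\ge1$ the path stays in one slice. By Step 1 at
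most $2d$ of the numbers $\theta_j(z)$ are nonzero, so at most $2d(n+1)$ of
these intervals are nondegenerate. By \eqref{eq: slice},
\[
d_H(p,\tilde\gamma_z(t))\le\lambda+\eps/2+4d(n+1)r\le\lambda+\eps .\qedhere
\]
\end{proof}

\section{The Index of Long Horizontal Geodesics.}\label{sec: index}

Estimates of the following type are known, see [Gonz\'alez-\'Alvaro and
Guijarro, 2016] and [Guijarro and Wilhelm, 2022]. We include a proof because
our geodesics may cross singular leaves.

Let $c\colon\R\to M$ be a unit speed geodesic which starts normally to a
regular leaf $L$. Let $\Lambda$ be the $(n-1)$-dimensional space of normal
$L$-Jacobi fields along $c$. The multiplicity of $t$ as a focal point is
$\dim\{J\in\Lambda\mid J(t)=0\}$.

We recall the transversal Jacobi equation [Wilking, 2007, Theorem 9]. For a
subspace $\Upsilon\subset\Lambda$ the spaces
\[
V(t)=\{J(t)\mid J\in\Upsilon\}\oplus\{J'(t)\mid J\in\Upsilon,\ J(t)=0\}
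\]
form a smooth bundle. Let $\perp$ denote the projection to the orthogonal
complement $V^\perp(t)$ of $V(t)$ in the normal space of $c$. Let
$A\colon V\to V^\perp$ be the continuous extension of $J(t)\mapsto J'(t)^\perp$,
$J\in\Upsilon$. Then the fields $J^\perp$, $J\in\Lambda$, solve the Jacobi
equation in $V^\perp$ for the induced connection and the curvature operator
\[
R_\Upsilon=\bigl(R(\cdot,\dot c)\dot c\bigr)^\perp+3AA^* .
\]

\begin{lem}\label{lem: focal}
Let $I\subset\R$ be a closed interval of length $\pi$, and count focal points
with multiplicity.
\begin{enumerate}
\item[a)] If $M$ has $\Ric_j\ge j$, then $I$ contains at least $n-j$ focal
points.
\item[b)] If the transverse curvature has $\Ric_j\ge j$, then $I$ contains at
least $k-j$ focal points.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Upsilon_0\subset\Lambda$ be spanned by the fields with a zero in $I$.
Its dimension is at most the number of focal points in $I$.

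Consider any $\Upsilon\supset\Upsilon_0$ and put $e=\dim\Lambda/\Upsilon$. For
$t\in I$ the map $\Lambda/\Upsilon\to V^\perp(t)$, $J\mapsto J^\perp(t)$, is an
isomorphism. Indeed, suppose $J(t)=J_1(t)+J_2'(t)$ with $J_1,J_2\in\Upsilon$
and $J_2(t)=0$. Since $\Lambda$ is Lagrangian, $J_2'(t)$ is orthogonal to the
values at $t$ of all fields in $\Lambda$. So $J_2'(t)=0$ and
$J-J_1\in\Upsilon_0$.

Consequently the symmetric Riccati operator $S$ of $\Lambda/\Upsilon$ is
defined on all of $I$, and $S'+S^2+R_\Upsilon=0$. Suppose that $e\ge1$ and
$\operatorname{tr}R_\Upsilon\ge e$. Then $u=\operatorname{tr}S/e$ satisfies
$u'+u^2+1\le0$. Thus $\arctan u$ drops by at least $\pi$ on $I$, which is
impossible.

{\em a).} Take $\Upsilon=\Upsilon_0$. By averaging, $\Ric_j\ge j$ implies
$\Ric_e\ge e$ for $e\ge j$. So $e\le j-1$, that is, $\dim\Upsilon_0\ge n-j$.

{\em b).} There is an $m$-dimensional subspace $W\subset\Lambda$, the holonomy
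fields, whose values span the tangent space of the leaf at each regular point
of $c$. The singular points of $c$ are isolated. For both facts see [Lytchak
and Thorbergsson, 2010, Section 4]. Take $\Upsilon=\Upsilon_0+W$.

At a generic time a unit vector $y\in V^\perp(t)$ is horizontal. For $J\in W$
we have $\langle J',y\rangle=-\langle J,\mathcal A_{\dot c}y\rangle$, where
$\mathcal A$ is O'Neill's tensor. Therefore
$|A^*y|\ge|\mathcal A_{\dot c}y|$. By O'Neill's formula
$\langle R_\Upsilon y,y\rangle$ is at least the transverse curvature of the
plane spanned by $\dot c$ and $y$. As before $e\le j-1$, and hence
$\dim\Upsilon_0\ge n-j-m=k-j$.
\end{proof}

\section{Essential Foliations and their Horizontal Diameter.}
\label{sec: proofs}

Let $M$ be compact, and let $\fF$ have closed leaves. A leaf is principal if
it is regular with trivial holonomy. Principal leaves have trivial normal
bundle, and their union is dense. A shortest geodesic from a point to a leaf
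is horizontal. Hence the union of the principal leaves is dense for $d_H$ as
well, and it suffices to estimate $d_H(p,q)$ for $p$ and $q$ on principal
leaves.

We call $\fF$ {\em $d$-essential} if for each principal leaf $L$ there are a
finite complex $K$ of dimension $\le d$ and a map $f\colon K\to L$ such that
\begin{enumerate}
\item[(i)] $f$ is null-homotopic as a map to $M$;
\item[(ii)] every map $K\to L$ which is homotopic to $f$ is surjective.
\end{enumerate}
This property does not involve the metric.

\begin{prop}\label{prop: essential}
If $\fF$ is $d$-essential, then $\diam_H(M)<\infty$. Moreover,
\[
\diam_H(M)\le\bigl(\lfloor d/\mu\rfloor+1\bigr)\pi,
\]
where $\mu=n-j$ if $M$ has $\Ric_j\ge j$, and $\mu=k-j$ if the transverse
curvature has $\Ric_j\ge j$.
\end{prop}

\begin{proof}
Let $p$ be regular and let $L$ be principal. By (i) there is a family
$K\to\Omega(p,L)$ with $\gamma_z(1)=f(z)$. Suppose it is homotopic to a family
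of paths of length $\le\lambda$, and apply Theorem~\ref{thm: straightening}.
The map $z\mapsto\tilde\gamma_z(1)$ is homotopic to $f$ in $L$, so it is onto
by (ii). Since $\eps$ was arbitrary,
\begin{equation}\label{eq: bound}
d_H(p,q)\le\lambda\qquad\text{for all $q\in L$.}
\end{equation}
Approximation by broken geodesics shows that some finite $\lambda$ will do.
Every point of $M$ is joined to $L$ by a horizontal geodesic of length
$\le\diam M$. Thus $\diam_H(M)<\infty$.

Now put $i=\lfloor d/\mu\rfloor+1$. The critical points of the energy on the
piecewise smooth paths in $\Omega(p,L)$ are the geodesics normal to $L$. Their
index is the number of interior focal points of $L$. A geodesic longer than
$i\pi$ contains $i$ disjoint closed intervals of length $\pi$ in its interior.
By Lemma~\ref{lem: focal} its index is at least $i\mu>d$. By Morse theory any
family of dimension $\le d$ can therefore be deformed to lengths
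$\le i\pi+\eps$, for every $\eps>0$. No nondegeneracy is needed for this, see
[Milnor, 1963, \S22]. The estimate follows from \eqref{eq: bound}.
\end{proof}

\begin{lem}\label{lem: examples}
Suppose in addition that $M$ is simply connected.
\begin{enumerate}
\item[a)] If $H_i(M;\Q)=0$ for $1\le i\le m$, then $\fF$ is $m$-essential.
\item[b)] The orbits of a torus action form an $m$-essential foliation.
\item[c)] If $k\ge1$ and $H^*(M;\Q)$ is generated by one element of even
degree $a<n$, then $\fF$ is $(m+a-1)$-essential.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a general observation. Let $E$ be simply connected with
$H_i(E;\Q)=0$ for $1\le i\le d$. Let $B\to E$ be a map with homotopy fiber $F$.
The fiber $\Omega E$ of $F\to B$ is connected and has no rational homology in
degrees $1,\ldots,d-1$. By the Serre spectral sequence $H_d(F;\Q)\to H_d(B;\Q)$
is onto. So if $H_d(B;\Q)\ne0$, there is a map from a finite $d$-complex to $B$
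which is nonzero on $H_d(\,\cdot\,;\Q)$ and null-homotopic in $E$.

{\em a).} A principal leaf $L$ is orientable. Apply the observation to
$L\subset M$ with $d=m$. Property (ii) holds because
$H_m(L\setminus\{q\};\Q)=0$ for all $q\in L$.

{\em b).} We may assume that the action is effective. Then the orbit map
$f\colon\gT^m\to L$, $(\tau_1,\ldots,\tau_m)\mapsto\tau_1\cdots\tau_m q$, of a
principal orbit is a diffeomorphism, and (ii) holds. Let $h_s$ be a
contraction in $M$ of the loop $\tau_m\mapsto\tau_mq$ to the point $q$. Then
$\tau_1\cdots\tau_{m-1}h_s(\tau_m)$ deforms $f$ to a map which factors through
the orbit map of $\gT^{m-1}$. By induction we get (i).

{\em c).} Let $E\to M$ be the homotopy fiber of the map $M\to K(\Z,a)$ given by
a primitive class of infinite order. The space $E$ is simply connected, and
the fiber $K(\Z,a-1)$ of $E\to M$ is rationally an $(a-1)$-sphere. By the Gysin
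sequence $E$ has the rational homology of $\Sph^{n+a-1}$. For $d=m+a-1$ the
Gysin sequences over $L$ and $L\setminus\{q\}$ give
\[
H_d(E|_L;\Q)=\Q,\qquad H_d(E|_{L\setminus\{q\}};\Q)=0 .
\]
Since $d<n+a-1$, the observation applies to $E|_L\subset E$ and yields a map
$\tilde f\colon K\to E|_L$. Its projection $f\colon K\to L$ satisfies (i). A
homotopy of $f$ into $L\setminus\{q\}$ would lift to a homotopy of $\tilde f$
into $E|_{L\setminus\{q\}}$. This is impossible, as $\tilde f$ is nonzero on
$H_d$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: ricci} and \ref{thm: transverse}]
Theorem~\ref{thm: transverse} follows from Lemma~\ref{lem: examples} and
Proposition~\ref{prop: essential}.

In Theorem~\ref{thm: ricci} the universal cover is compact by Myers' theorem.
The foliation lifts to it, the orbits of a torus lift to the orbits of a
torus, and horizontal curves project to horizontal curves. So we may assume
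that $M$ is simply connected. Then $\fF$ is $m$-essential, and
Proposition~\ref{prop: essential} applies with $\mu=n-(k-1)=m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sphere}]
Again we may assume that $M$ is compact and simply connected. The leaf
closures form a singular Riemannian foliation [Alexandrino and Radeschi, 2017],
and its horizontal curves are horizontal for $\fF$.

This foliation still has more than one leaf. Otherwise $\fF$ would be a
regular foliation with dense leaves. On a compact simply connected manifold
such a foliation is defined by closed nowhere vanishing one-forms, because its
leaf closures are swept out by commuting transverse Killing fields [Molino,
1988, Chapter 5]. But no such forms exist on $M$.

Thus we may assume that the leaves are closed and $k\ge1$. For $k\ge2$
Theorem~\ref{thm: ricci} applies. The case $k=1$ is
Proposition~\ref{prop: codim one} below. Finally, on the unit sphere antipodal
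points have $d_H\ge\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: projective}]
As above we pass to leaf closures. Combine Lemma~\ref{lem: examples} c) with
Proposition~\ref{prop: essential} for $\mu=n-1$. We always have
$m+a-1<2(n-1)$, and $m+a-1<n-1$ if $k>a$. For the standard projective spaces
pull the foliation back by the Hopf fibration and use
Theorem~\ref{thm: sphere}. Horizontal curves of the pullback project to
horizontal curves of the same length.
\end{proof}

\section{Codimension One.}\label{sec: codim one}

For $k=1$ the families we need have dimension $n-1$, and a geodesic longer
than $\pi$ can have index exactly $n-1$. We will see that there are two
independent homology classes at our disposal, but at most one such geodesic.

\begin{prop}\label{prop: codim one}
Let $M$ be a compact simply connected rational homology sphere with
$\sec\ge1$, and let $\fF$ have closed leaves and $k=1$. Then
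$\diam_H(M)\le\pi$.
\end{prop}

\begin{proof}
Since $M$ is simply connected, the leaf space is not a circle, and no leaf is
a one-sided hypersurface. So $M/\fF$ is an interval of some length $\ell$. Its
ends are singular leaves $L_\pm$ of codimension $m_\pm+1\ge2$, and all other
leaves are boundaries of distance tubes around both of them.

Let $L$ be a regular leaf and let $p\notin L$ be a regular point. By the
density remark in section~\ref{sec: proofs} it suffices to prove
$d_H(p,q)\le\pi$ for $q\in L$. Let $c\colon\R\to M$ be a horizontal unit speed
geodesic with $c(0)=p$. Every critical point of the energy on $\Omega(p,L)$ is
a segment of $c$, starting at $p$ in the forward or in the backward direction.
The focal points of $L$ along $c$ are exactly the crossings with $L_\pm$. They
are at distance $\ell$ from each other, and their multiplicities alternate
between $m_+$ and $m_-$. In particular, all critical points are nondegenerate.
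By Lemma~\ref{lem: focal} those longer than $\pi$ have index $\ge n-1$. Counting
focal points on long intervals we also find
\begin{equation}\label{eq: density}
\frac{m_++m_-}{2\ell}\ge\frac{n-1}{\pi}.
\end{equation}

We claim that at most one critical point longer than $\pi$ has index $n-1$.
Between two visits to $L$ the geodesic crosses a singular leaf, so there is at
most one in each direction. Suppose both exist, with $b$ and $b'$ crossings
respectively. The two lists of multiplicities both sum to $n-1$. One begins
with $m_+$ and the other with $m_-$. If one list were longer, it would contain
the other one after its first entry, and its sum would be larger. Hence $b=b'$.

Together the two geodesics form a segment from $L$ to $L$ with $2b$ crossings.
It has length $2b\ell$, and $b(m_++m_-)=2(n-1)$. By \eqref{eq: density} we get
$2b\ell\le2\pi$. This is a contradiction, since both parts are longer than
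$\pi$.

Fix $\eps>0$. By the claim and Morse theory, the classes which can be
represented by paths of length $\le\pi+\eps$ form a subspace of codimension at
most one in $H_{n-1}(\Omega(p,L);\Q)$.

A family $K\to\Omega(p,L)$ is the same as a map of the cone over $K$ to $M$
which sends the vertex to $p$ and the base to $L$. This defines a homomorphism
\[
\sigma\colon H_{n-1}(\Omega(p,L);\Q)\to H_n(M,L;\Q)\cong\Q^2,
\]
where the two summands correspond to the two components of $M\setminus L$.
The map $\sigma$ is onto. In fact, the proof of Lemma~\ref{lem: examples} a)
gives a class in its image with nonzero boundary in $H_{n-1}(L;\Q)$. By the
rational Hurewicz theorem there is also a map $\Sph^n\to M$ of nonzero degree.
We may assume that it sends the poles to $p$ and to a point of $L$. The images
of the meridians then give a nonzero class in the image of $\sigma$ with zero
boundary.

It follows that some class with nonzero image under $\sigma$ is carried by a
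family of paths of length $\le\pi+\eps$, parametrized by a finite complex $K$.
Apply Theorem~\ref{thm: straightening} to this family. The compact set
$\{\tilde\gamma_z(t)\mid z\in K,\ t\in[0,1]\}$ carries a nonzero class of
$H_n(M,L;\Q)$. So it contains a whole component of $M\setminus L$, and hence
also $L$. Therefore $d_H(p,q)\le\pi+2\eps$ for all $q\in L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: stretch}]
Pass to the universal cover. In the proofs of
Propositions~\ref{prop: essential} and \ref{prop: codim one} the curvature is
used only to produce families of length $\le\pi+\eps$. Produce them with $g_0$
and straighten them with respect to $g$, as the last sentence of
Theorem~\ref{thm: straightening} allows.
\end{proof}

\section*{Final Remarks}

\begin{rems*}
\begin{enumerate}
\item[a)] If Lipschitz curves are admitted, the infimum in the definition of
$d_H$ is not needed. For example, in Theorem~\ref{thm: sphere} any two points
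are joined by a Lipschitz curve of length $\le\pi$ which is horizontal almost
everywhere. Indeed, the conditions $\langle\dot c,X\circ c\rangle=0$, for
vertical vector fields $X$, pass to uniform limits of curves of bounded speed.
\item[b)] Lemma~\ref{lem: examples} does not exhaust the essential foliations.
A fibration with fiber $\Sph^m$ is $d$-essential as soon as
$\pi_d(\Sph^m)\to\pi_d(M)$ has a kernel. For the flag manifold
$\mathsf{SU}(3)/\gT^2\to\mathbb{CP}^2$ this happens for $d=4=n-2$. So
$\diam_H\le\pi$ for every metric with $\sec\ge1$ for which this map is a
Riemannian submersion.
\end{enumerate}
\end{rems*}

\end{document}
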